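\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{convention}[prop]{Convention}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}\def\bS{\mathbb S}\def\OO{\mathbb O}\def\KK{\mathbb K}
\def\sS{\mathscr S}\def\sW{\mathscr W}\def\sB{\mathscr B}\def\sI{\mathscr I}
\def\sH{\overline{\mathscr H}}\def\sM{\mathscr M}\def\sA{\mathscr A}
\def\sE{\mathscr E}\def\sK{\mathscr K}\def\fm{\mathfrak m}
\def\sQ{\mathsf Q}\def\bW{\mathbf W}\def\tW{\widetilde W}\def\bR{\overline R}
\def\ev{\mathrm{ev}}\def\pr{\mathrm{pr}}
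\def\beq{\begin{equation}}\def\eeq{\end{equation}}

\title[Polynomial structure for nodal quintics]{Polynomial structure of Gromov--Witten potentials of nodal quintic $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Yamaguchi--Yau polynomial structure from the smooth quintic to every nodal quintic threefold. In each genus, the invariants of the resolution, weighted by any product of intersection numbers with Weil divisors, are expressed by the generators of the smooth quintic. The proof uses a master space which is not Fano, and expands its theory where the exceptional Novikov variable is infinite.
\end{abstract}
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\maketitle
{\small\tableofcontents}

\section{Introduction}

In this paper we prove the Yamaguchi--Yau polynomial structure for the Gromov--Witten (GW) theory of the resolution of an arbitrary nodal quintic threefold. The result holds in every genus and separates all curve classes of positive degree. Nothing is assumed about the number or the position of the nodes.

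\medskip
Let $X_0=(F=0)\subset\PP^4$ be a quintic with at worst nodes. Let $X\to X_0$ be the blowup of the nodes, with exceptional quadric surfaces $S_i$, and let $H$ be the hyperplane class. Put
\begin{align*}
\sB&=\{\beta\in H_2(X,\ZZ)/\text{torsion}\mid H\cdot\beta>0,\ S_i\cdot\beta=0\text{ for all }i\},\\
\sW&=\{W\in H^2(X,\QQ)/\langle S_i\rangle\mid H^2\cdot W=0\}.
\end{align*}
Thus $\sW$ is the space of Weil divisor classes of degree zero on $X_0$. A class $\beta\in\sB$ has virtual dimension zero, and we denote its genus $g$ invariant by $N_{g,\beta}$. If $X_0$ has a projective small resolution $\widehat X$, these are exactly the GW invariants of the Calabi--Yau threefold $\widehat X$ in classes of positive degree (Lemma \ref{X}).

\begin{definition}
For $\bW=(W_1,\dots,W_k)\in\sW^k$, we set
$$
F_g(\sQ;\bW)=\sum_{\beta\in\sB}N_{g,\beta}\,(W_1\cdot\beta)\cdots(W_k\cdot\beta)\,\sQ^{H\cdot\beta}.
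$$
For $(g,k)=(0,0)$, $(0,2)$ and $(1,0)$ we add the classical terms $\frac56\log^3\sQ$, $(H\cdot W_1\cdot W_2)\log\sQ$ and $-\frac{25}{12}\log\sQ$, respectively.
\end{definition}

Since $H-\epsilon\sum S_i$ is ample, only finitely many classes of each degree contribute. Hence these series determine every $N_{g,\beta}$. They are the Taylor coefficients of the multi-parameter potential of $\widehat X$ along the locus where the exceptional curves have area zero, with the covers of those curves removed.

The generators come from the $I$-function of a smooth quintic $Q$,
$$
I=\sum_{d\ge0}q^d\frac{\prod_{m=1}^{5d}(5H+mz)}{\prod_{m=1}^d(H+mz)^5}=\sum_{i=0}^3I_i(q)(H/z)^i .
$$
With $D=q\frac d{dq}$ and $I_{1,1}=1+D(I_1/I_0)$, let
$$
A_j=\frac{D^jI_{1,1}}{I_{1,1}},\quad B_j=\frac{D^jI_0}{I_0},\quad Y=\frac1{1-5^5q},\qquad \sS=\QQ[A_1,B_1,B_2,B_3,Y^{\pm1}].
$$
The ring $\sS$ is the ring of \cite{YY} with $Y$ inverted, and it is closed under $D$. We normalize the potentials by
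$$
P_{g,n}(\bW)=\frac{I_{1,1}^n}{I_0^{2g-2+k}}\Big(\sQ\frac d{d\sQ}\Big)^nF_g(\sQ;\bW)\Big|_{\sQ=qe^{I_1/I_0}}.
$$

\begin{thm}[Polynomial structure for nodal quintics]\label{thm1}
Let $X_0$ be any nodal quintic and $\bW\in\sW^k$. If $n\ge1$ and $2g-2+k+n>0$, then
$$P_{g,n}(\bW)\in\QQ[A_1,B_1,B_2,B_3,Y^{\pm1}].$$
\end{thm}

The undifferentiated potentials need a constant term, as they do for the smooth quintic. Let $\partial$ be the derivation of $\sS$ given in Lemma \ref{der}.

\begin{thm}\label{thm2}
Suppose $w=2g-2+k>0$. There is a constant $c\in\QQ$ such that
$$
I_0^{-w}\big(F_g(qe^{I_1/I_0};\bW)+c\big)=\frac1w\,\partial P_{g,1}(\bW)\in\sS .
$$
\end{thm}

For instance, the theorems apply to the Horrocks--Mumford quintics \cite{HM}, where $\dim\sW=3$. They also apply to Schoen's quintic with $125$ nodes \cite{Sch}, where $\dim\sW=24$. The small resolution of the latter is rigid, so it has no mirror Calabi--Yau threefold.

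\begin{example}
Let $X_0$ be a general quintic containing a plane, let $L$ be the class of the residual quartic surfaces, and let $W=L-\frac45H$. Here the genus zero instanton numbers are known from \cite{Giv1}. Listed by $L\cdot\beta=0,1,\dots$, they are
$$640,\ 2144,\ 120,\ -32,\ 3$$
in degree one, and
$$10032,\ 231888,\ 356368,\ 14608,\ -4920,\ 1680,\ -480,\ 80,\ -6$$
in degree two. They give $P_{0,1}(W,W)=-\frac{16}5-16B_1+O(q^3)$.
\end{example}

\begin{remark}
For the smooth quintic, the polynomial structure was predicted in \cite{YY} on the basis of \cite{BCOV}, and was proved by Chang, Guo and Li \cite{CGL}; see also \cite{GJR}. The Feynman rule \cite{CGL2} and the conifold gap \cite{CGYZ} have since been proved, and other one-parameter hypersurfaces are treated in \cite{Lei,CGYZ}. By the conifold transition formula of Li and Ruan \cite{LR}, the case $k=0$ of our theorems concerns the smooth quintic and is contained in \cite{CGL}. That formula only sees the sum of the $N_{g,\beta}$ of a given degree (compare \cite{LLW}). To our knowledge the cases $k>0$ are new.
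\end{remark}

\begin{remark}
For $k=0$ it is shown in \cite{CGL} that the factor $Y^{g-1}$ clears the negative powers of $Y$. We do not give such a bound, and we do not compute $c$. We also make no claim on finite generation at points of the K\"ahler moduli of $\widehat X$ away from the transition locus.
\end{remark}

As in \cite{CGL}, we play the polynomiality of a master theory against an $R$-matrix formula. Our master space $M$, a variant of the blowup used in \cite{FL}, has $X$ as a fixed component. The nodes cause two difficulties.

First, $M$ is not Fano. Its correlators are polynomial only order by order in $r^{-1}$, where $r$ is the Novikov variable of the exceptional lines. Expansions of this kind occur in Iritani's work on blowups \cite{Ir}. We show that the quantum differential equation (QDE) in $r$ recovers the genus zero data we need from the smooth quintic.

Second, we do not know the $R$-matrix near the exceptional divisors. We therefore keep one insertion on a hyperplane section missing the nodes, and resum everything except the vertex carrying it. The resulting relation involves only the known part of the $R$-matrix.

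\medskip
The paper is organized as follows. In \S1 we construct $M$ and state the key property of its genus zero theory. In \S2 we deduce the polynomiality of part of the $R$-matrix. Theorems \ref{thm1} and \ref{thm2} are proved in \S3 and \S4, and the key property in \S5. The appendix collects what we use about $Q$.

\section{The master space and genus zero structures}

Degrees of cohomology classes are complex degrees.

\subsection{The state spaces}
Let $\sI=H\cup H^*(X)$ and $\sH=H^*(X)/\sI^\perp$, where $\sI^\perp=\ker(H\cup)$. These spaces are dual to each other. We have $H^1(X)=0$ and $H^2(\mathscr O_X)=0$. By the Lefschetz theorem, $H^2(X)/\langle S_i\rangle=I\!H^2(X_0)$ injects into the cohomology of a smooth hyperplane section. So the form $H\cdot W\cdot W'$ is definite on $\sW$ by the Hodge index theorem, and
$$
\sI=\langle H,H^2,H^3\rangle\oplus H\sW,\qquad \sH=\langle1,H,H^2\rangle\oplus\sW .
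$$
Fix a basis $W_\alpha$ of $\sW$ and put
$$
\varphi_0=I_0,\quad \varphi_1=I_0I_{1,1}H,\quad \varphi_2=\frac{Y}{I_0I_{1,1}}H^2,\quad\varphi_3=\frac Y{I_0}H^3,
$$
so that $\int_X\varphi_i\varphi_{3-i}=5Y$. Coordinates always refer to the frames $\{\varphi_0,\varphi_1,W_\alpha,\varphi_2\}$ of $\sH$ and $\{\varphi_3,\varphi_2,HW_\alpha,\varphi_1\}$ of $\sI$. Their pairing matrix is invertible over $\QQ[Y^{\pm1}]$.

\begin{lemma}\label{X}
Consider a descendant or ancestor invariant of $X$, of genus $g$ and class $\beta$, with one insertion in $\sI$.
\begin{enumerate}
\item It vanishes unless $\beta=0$ or $\beta\in\sB$.
\item It depends on the other insertions only through their images in $\sH$.
\item If some insertion is $H^2$, it vanishes unless $g=0$, $\beta=0$ and the cup product of all insertions is nonzero.
\end{enumerate}
Moreover, the $N_{g,\beta}$ are the invariants of positive degree of any projective small resolution.
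\end{lemma}

\begin{proof}
If $\beta\neq0$ and $H\cdot\beta=0$, the curves lie in $S=\bigcup S_i$, where $\sI$ restricts to zero. If $\beta=0$, the invariant depends only on the product of the cohomology insertions. In that case, for $g\ge1$, the K\"unneth components of the obstruction class have degree at least $2$ on $X$.

Let $H\cdot\beta>0$. As in \cite{LR}, degenerate to the normal cone of $S$ and apply the degeneration formula \cite{Li}. Since $K_X=S$, connected relative maps to $(X,S)$ with contact partition $\mu\ne\emptyset$ and no interior marking have virtual dimension $\ell(\mu)-2|\mu|<0$. Their virtual class vanishes, also after markings are added. So the invariant equals the relative invariant with empty contact. This proves (1) and shows that an insertion $S_i$ gives zero. Degenerating $\widehat X$ to the normal cone of its exceptional curves gives the same relative invariants, which proves the last claim.

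Finally, for $\beta\in\sB$ the virtual class is the pullback of a zero-cycle on $\overline{\mathcal M}_g(X,\beta)$. On its support each evaluation map factors through a curve. So insertions of real degree greater than $2$ give zero, which completes (2) and (3).
\end{proof}

\subsection{The master space}
Let $\TT$ be the toric $\PP^4$-bundle over $\PP^8$ with the following homogeneous coordinates. The second row gives their divisor classes, equivariant for an action of $T=\CC^*$ with parameter $\lambda$.
$$
\begin{array}{c|c|c|c}
x_1,\dots,x_5&u_1,\dots,u_4&v_0&v_1,\dots,v_4\\ \hline
H&H+\lambda&H'-4H&H'-\lambda
\end{array}
$$
The classes $H$ and $H'$ span the nef cone. For a general quintic form $G$, consider the ample $T$-invariant hypersurfaces
$$
M_t=\Big(v_0\,(F+tG)(x)=\sum_{j=1}^4u_jv_j\Big)\subset\TT .
$$
For small $t\ne0$, $M_t$ is a smooth Fano $11$-fold, and $Q=(u=v_1=\dots=v_4=0)$ is a fixed component. By the Lefschetz theorems, $H^{\ev}_T(M_t)$ is generated by $H$, $H'$ and $\lambda$.

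The singular points of $M_0$ are the nodes of $X_0$, and they are ordinary double points. Let $M\to M_0$ be their blowup. Its exceptional divisor $E=\sum E_i$ is a union of $10$-dimensional quadrics, and $c_1(M)=4H+4H'-9E$. The threefold $X$ is a fixed component of $M$. Its normal bundle has Chern roots $H-S+\lambda$ and $4H-S-\lambda$, four times each.

To a curve class with $(d_1,d_2,e)=(H\cdot\beta,H'\cdot\beta,E\cdot\beta)$ we assign the monomial $q_1^{d_1}q_2^{d_2}r^{-e}$. Thus $\deg q_1=\deg q_2=4$ and $\deg r=9$. For $m\gg0$ the class $m(H+H')-E$ is ample, so we may use the Novikov ring $\Lambda=\CC[\![r,q_1r^{-m},q_2r^{-m}]\!]$. We put
$$q=q_1q_2^4,$$
so that $\beta\in\sB$ has monomial $q^{H\cdot\beta}$.

\begin{convention}
We set $\lambda=1$, except when we count degrees.
\end{convention}

\begin{definition}
Let $\bS\subset\Lambda$ be the subring of elements of the form
$$
f=\sum_{e\ge e_0}f_e\,r^{-e},\qquad f_e\in\sS[\![q_2]\!][q_1]\subset\sS(\!(q_2)\!).
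$$
Let $\fm\subset\bS$ consist of those with $e_0=0$ and $f_0\in q_2\sS[\![q_2]\!]$.
\end{definition}

Then $\fm$ is an ideal of the ring $\sS+\fm$, and reduction modulo $\fm$ takes the coefficient of $r^0q_2^0$. Any power series over $\QQ$ in an element of $\fm$ converges in $\sS+\fm$.

\begin{lemma}\label{poly}
The equivariant GW classes of $M$ in $H^*(\overline{\mathcal M}_{g,n})$ have coefficients in $\QQ[q_1,q_2](\!(r^{-1})\!)$, and hence in $\bS$.
\end{lemma}

\begin{proof}
Since $M$ is proper, the class in degree $\beta$ is a homogeneous element of $H^*(\overline{\mathcal M}_{g,n})[\lambda]$. For fixed genus and insertions its degree is $C-4(d_1+d_2)+9e$, with $C$ constant. It vanishes if this is negative.
\end{proof}

\subsection{The mirror formula and the key property}
For a target $Z$ and a parameter $\tau$, define $L^Z_\tau(z)$ by
$$
(b,L^Z_\tau a)=(b,a)+\sum_{l\ge0}\frac1{l!}\Big\langle\frac b{z-\psi},a,\tau^l\Big\rangle^Z_{0,l+2},
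$$
where correlators are summed over curve classes. We omit $\tau$ if it is zero. For a divisor class $p$, let $\partial_p$ multiply the monomial of $\beta$ by $p\cdot\beta$. The QDE reads
\beq\label{QDE}
(p+z\partial_p)L^Za=L^Z(p\star a).
\eeq
For $M$ and $M_t$ each Novikov coefficient of $L$ is rational in $z$, and we expand it at $z=0$.

For $\epsilon=\pm1$, define the Stirling series $\Gamma_\epsilon$ by
$$
\log\Gamma_\epsilon(\xi)=\frac{(\epsilon+\xi)\log(1+\epsilon\xi)-\xi}z+\frac12\log(1+\epsilon\xi)+\sum_{m\ge1}\frac{\mathrm B_{2m}}{2m(2m-1)}\Big(\frac z{\epsilon+\xi}\Big)^{2m-1},
$$
where $\mathrm B_{2m}$ are the Bernoulli numbers. It satisfies $\Gamma_\epsilon(\xi+z)=(1+\epsilon(\xi+z))\Gamma_\epsilon(\xi)$ and $z\log\Gamma_\epsilon\in(\xi,z)^2$. Put
$$\Delta=\Gamma_1(H-S)^4\,\Gamma_{-1}(4H-S)^4,$$
where $S$ is read as zero on $\sH$ and on $H^*(Q)$. Also put
$$
\nabla=D+H/z,\qquad \OO=\QQ[Y^{\pm1}][\![q_2]\!](\!(z)\!)[q_1].
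$$

\begin{lemma}\label{mirror}
For $a\in H_T^{\ev}(M_t)$ we have $L^{M_t}a|_Q\in\Delta\sum_{j=0}^3\OO\,\nabla^jI$. Moreover,
$$L^{M_t}H^l|_Q=\Delta\,(z\nabla)^l\,\mathcal P I\qquad(l=0,1,2),$$
where $\mathcal P\in\QQ[\nabla][\![q_2,z]\!]$ is congruent to $1$ modulo $(q_2,z)$.
\end{lemma}

\begin{proof}
Since $c_1(M_t)=4(H+H')$, the equivariant mirror theorem \cite{Giv1} identifies $L^{M_t}1$ with the $I$-function of $M_t$, with trivial mirror map. On $Q$ we have $H'=4H$, and only the degrees $(d,4d+j)$ with $j\ge0$ survive. Hence $L^{M_t}1|_Q$ equals
$$
\sum_{d,j\ge0}\frac{q^dq_2^j\ \prod_{m=1}^{5d+j}(5H+mz)}{j!\,z^j\prod_{m=1}^d(H+mz)^5(H+1+mz)^4\ \prod_{m=1}^{4d+j}(4H-1+mz)^4}=\Delta\,\mathcal PI,
$$
where
$$
\mathcal P=\sum_{j\ge0}q_2^j\binom{5\nabla+j}{j}\Gamma_1(z\nabla)^{-4}\,\Gamma_{-1}(4z\nabla+jz)^{-4}.
$$
By \eqref{QDE} and induction on $\deg a$, the series $L^{M_t}a$ is obtained from $L^{M_t}1$ by applying a polynomial in $z,q_1,q_2,H+z\partial_H$ and $H'+z\partial_{H'}$. For $a=H^l$ with $l\le2$, this polynomial is $(H+z\partial_H)^l$. In the variables $(q,q_2)$ the two differential operators restrict on $Q$ to $z\nabla$ and $4z\nabla+zq_2\partial/\partial q_2$. Finally, \eqref{PF} eliminates $\nabla^j$ for $j\ge4$.
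\end{proof}

For $a\in H_T^*(M)$, let $\rho(a)$ be the image of $L^Ma|_X$ in $\sH$, and let $\rho(a)_e$ be its coefficient of $r^{-e}$. It is zero for odd $a$. Reducing $I$ modulo $H^3$, we define a module of $\sH$-valued series
$$
\sM=\Delta\Big(\sum_{j=0}^3\OO\,\nabla^jI+\OO\otimes\sW\Big).
$$
Note that $\Delta$ acts on $\sW$ by a scalar in $1+z\QQ[\![z]\!]$. The following will be proved in \S\ref{seckey}.

\begin{prop}[Key property]\label{key}
For every $a$, we have $\rho(a)_e=0$ for $e<0$ and $\rho(a)_e\in\sM$ for $e\ge0$. We have $\rho(H^l)_0=\Delta(z\nabla)^l\mathcal PI$ for $l\le2$, and there are classes $\tW_\alpha$ with $\rho(\tW_\alpha)_0=W_\alpha$.
\end{prop}

\section{The $R$-matrix}

\subsection{The stable graph formula}
Let $V=H^*(M^T)$. We use the Poincar\'e pairing on the summand $H^*(X)$, and the pairing twisted by the normal bundle on the other summands. In \S2--\S4, $\psi$ denotes ancestor classes.

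\begin{prop}\label{loc}
There are $\tau\in H^{\ev}(X)\otimes\Lambda$ and an isomorphism $R(z)\in\mathrm{Hom}(V,H_T^*(M))\otimes\Lambda[\![z]\!]$, with $R^{-1}(z)=R^*(-z)$, such that
\beq\label{birk}
L^M(z)a|_X=\Delta\,L^X_\tau(z)\,\pr_XR^*(z)a .
\eeq
The ancestor correlators of $M$ are sums over stable graphs, weighted by $1/|\mathrm{Aut}|$, whose vertices are labeled by fixed components. The placements are:
\begin{enumerate}
\item $R^{-1}(\psi)a$ at a leg with insertion $a$;
\item $\sum_\nu\big(e_\nu\otimes e^\nu-R^{-1}(\psi)e'_\nu\otimes R^{-1}(\psi')e'^\nu\big)/(\psi+\psi')$ at an edge, where $e_\nu,e^\nu$ and $e'_\nu,e'^\nu$ are dual bases of $V$ and of $H_T^*(M)$;
\item at a vertex labeled by $X$, the translated ancestor correlator at $\tau$,
$$
\Theta_g(-)=\sum_{l\ge0}\frac1{l!}\big\langle-,\mathsf T(\psi)^l\big\rangle^X_{g,\tau},\qquad \mathsf T(z)=z\big(1-\pr_XR^{-1}(z)1\big);
$$
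\item at the other vertices, symmetric multilinear forms whose values we will not need.
\end{enumerate}
\end{prop}

\begin{proof}
This is Givental's localization formula \cite{Giv2}. For nonisolated fixed loci it is worked out in \cite[\S3]{CGT} and \cite[\S3]{CGL}. The geometric input of that argument is a factorization of the localization contributions, which we check for $M$.

The domain of a $T$-fixed stable map with markings consists of connected curves mapped into $M^T$, and of chains of rational curves covering orbit closures. A chain meets markings and other components only at its two ends. At a node joining a chain to a curve in $M^T$, the tangent weight of the chain is nonzero, so the smoothing of this node is a moving direction. Up to automorphisms, the fixed locus is therefore a fiber product over $M^T$ of moduli of maps to $M^T$ and moduli of chains.

Now take the fixed and moving parts of the splitting of the obstruction theory at these nodes. The contribution in \cite{GP} becomes a product of three kinds of factors: the virtual classes of $M^T$ twisted by the inverse Euler class of the normal bundle, a factor $1/(-\psi_1-\psi_2)$ in the two cotangent classes at each such node, and a class depending only on each chain. Chains may move in families, and nodes inside a chain may be smoothed. This affects only the last factor, which is independent of the rest of the graph and is never evaluated.

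The argument cited now expresses all trees through the genus zero one-point and two-point functions of $M$, and passes to ancestors at the vertices. It gives the proposition with the twisted theory of $X$, at some parameter $\tau'$, and without $\Delta$.

By quantum Riemann--Roch \cite{CG}, the twisted descendant potential of $X$ is obtained from the untwisted one by the quantization of $\Delta$. No signs occur, because the weight $-1$ has multiplicity four. In particular $\Delta$ identifies the two Lagrangian cones, so $L^{X,\mathrm{tw}}_{\tau'}=\Delta L^X_\tau R_1^*$ for some $\tau$ and some power series $R_1(z)$. The two ancestor potentials are then related by $R_1$, and we compose the two $R$-matrices.
\end{proof}

\subsection{Polynomiality along the hyperplane section}
Let $\bR(z)a$ be the image of $\pr_XR^*(z)a$ in $\sH$. Since
\beq\label{rowcol}
(R(z)\gamma,a)=\int_X\gamma\cup\bR(z)a\qquad(\gamma\in\sI),
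\eeq
the map $\bR$ carries the same information as $R|_\sI$. We call $1$, then $H$ and $\tW_\alpha$, then $H^2$ the \emph{test classes} of levels $0$, $1$ and $2$. Let $\tau_0$ and $\tau_1$ be the components of degrees $0$ and $1$ of the image of $\tau$ in $\sH$. Put
$$\sigma=I_0\tau_1-I_1H=\sigma^H\varphi_1+\textstyle\sum\sigma^\alpha W_\alpha,$$
and let $c_0$ be the coefficient of $1$ in $\bR(0)1$.

\begin{prop}\label{Rpoly}
The entries of $\bR$ lie in $\bS[\![z]\!]$, and its restriction to the test classes is invertible over $\bS[\![z]\!]$. Moreover $\tau_0,\sigma^H,\sigma^\alpha\in\fm$ and $c_0\in I_0(1+\fm)$.
\end{prop}

\begin{proof}
Let $L^Q$ be as in the appendix, acting on $\sH$ and equal to the identity on $\sW$. Put $\Phi=(L^Q)^{-1}\Delta^{-1}\rho$. By Proposition \ref{key} and \eqref{sij}, the coefficients of $\Phi$ lie in $\bS$. On the test classes they lie in $\sS+\fm$, and modulo $\fm$
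\beq\label{lead}
\Phi(H^l)\equiv\sum_{i=0}^2z^{l-i}\big(s_{il}+O(z)\big)\varphi_i,\qquad \Phi(\tW_\alpha)\equiv(1+O(z))W_\alpha .
\eeq
Here $s_{ii}=1$, and $s_{il}=0$ for $i>l$.

By Lemma \ref{X}, $L_\tau^X$ descends to $\sH$. The string equation and the dimension constraint then turn \eqref{birk} into
\beq\label{UR}
\Phi=e^{\tau_0/z}\,U\,\bR ,
\eeq
where $U-1$ strictly raises the degree and is a polynomial in $z^{-1}$ without constant term. The degree one part of $U\varphi_0$ is $\sigma/z$.

Write a superscript $(i)$ for the coordinates of degree $i$. We have $\Phi^{(0)}(1)=f\cdot(1+f')$, where $f\in\sS[\![q_2,z]\!]$ is congruent to $1$ modulo $(q_2,z)$ and $f'=O(r^{-1})$. By \eqref{UR}, $\tau_0/z$ is the polar part in $z$ of $\log(1+f')$. So $\tau_0\in\fm$ and $\tau_0=O(r^{-1})$. Hence $\Phi'=e^{-\tau_0/z}\Phi$ also has coefficients in $\bS$ and satisfies \eqref{lead}. Now
$$
\Phi'^{(0)}=\bR^{(0)},\qquad \Phi'^{(i)}=\bR^{(i)}+U_i\,\bR^{(<i)}\quad(i=1,2),
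$$
where the blocks $U_i$ of $U$ contain only negative powers of $z$.

Let $N_i$ be the square matrix of $\bR^{(<i)}$ on the test classes of level less than $i$. We claim that $N_i$ has entries in $(\sS+\fm)[\![z]\!]$ and is unipotent triangular modulo $(\fm,z)$, hence invertible. This is clear for $i=1$. If it holds for $i$, then $U_i$ is the polar part of $\Phi'^{(i)}N_i^{-1}$, with $\Phi'^{(i)}$ evaluated on the same test classes. So $U_i$ has coefficients in $\sS+\fm$, and $\bR^{(i)}$ has coefficients in $\bS$.

The only possible pole in \eqref{lead} is a simple pole of $\Phi^{(2)}(1)$, and $\Phi^{(0)}$ is $O(z^l)$ on level $l$. It follows that $U_1\equiv0$ modulo $\fm$, and that $U_2$ reduces to a simple pole in the column of $\varphi_0$. With \eqref{lead}, this gives the claim for $N_2$ and $N_3$. The statements on $\sigma$ and $c_0$ are those on $U_1$ and $N_1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

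\subsection{From stable graphs to star graphs}
Call a stable graph a \emph{star} if every edge is incident to the vertex carrying the first leg. We call this vertex the center. Loops at the center and multiple edges are allowed. For $\gamma\in V$, put
$$
\mathcal E_\gamma(\psi,\psi')=\frac{R(\psi')\gamma-R(-\psi)\gamma}{\psi+\psi'} .
$$

\begin{lemma}\label{star}
For $\gamma\in\sI$, the correlator $\langle R(\psi)\gamma,a_1,\dots,a_m\rangle^M_g$ is the sum over stars, weighted by $1/|\mathrm{Aut}|$, with the following placements:
\begin{enumerate}
\item $\Theta_g(\gamma,-)$ at the center, in the genus of that vertex, and $R^{-1}(\psi)a_i$ at its other legs;
\item the ancestor correlator of $M$ at each other vertex, and $a_i$ at its legs;
\item $\sum_\nu e_\nu\otimes\mathcal E_{e^\nu}(\psi,\psi')$ at an edge from the center to another vertex, with $e_\nu$ and $\psi$ at the center;
\item $\sum_{\nu,\mu}e_\nu\otimes e_\mu\,\big[(e^\nu,e^\mu)-(R(-\psi)e^\nu,R(-\psi')e^\mu)\big]/(\psi+\psi')$ at a loop.
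\end{enumerate}
In this sum we may replace $R^{-1}(\psi)a_i$ by $\bR(-\psi)a_i$, and let $e_\nu,e^\nu$ run only through dual bases of $\sH$ and $\sI$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{loc}. The first leg becomes $\gamma$, so its vertex is labeled by $X$. Delete this vertex. By the symplectic condition, the bivector of an edge equals
$$\sum_\nu e_\nu\otimes R^{-1}(\psi')\,\mathcal E_{e^\nu}(\psi,\psi').$$
So for each remaining connected component, an edge to the deleted vertex acts as a leg with insertion $\mathcal E_{e^\nu}$. By Proposition \ref{loc} again, the sum over all such components with given genus and legs is a correlator of $M$. This gives the formula. The last sentence follows from Lemma \ref{X}(2).
\end{proof}

\begin{prop}\label{Theta}
Let $\gamma$ belong to the frame of $\sI$, and let $b_1,\dots,b_m$ belong to the frame of $\sH$. Then $\Theta_g(\gamma,b_1\psi^{l_1},\dots,b_m\psi^{l_m})\in\bS$.
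\end{prop}

\begin{proof}
We use induction on $\dim\overline{\mathcal M}_{g,m+1}$. By Lemma \ref{poly}, Proposition \ref{Rpoly} and \eqref{rowcol}, the correlator in Lemma \ref{star} lies in $\bS$, and so do all placements other than $\Theta$. The sum is finite. If a star has an edge, the moduli space of its center has smaller dimension, so its contribution lies in $\bS$. Hence the remaining term
$$\Theta_g\big(\gamma,\bR(-\psi)a_1,\dots,\bR(-\psi)a_m\big)$$
lies in $\bS$, for all $a_i\in H_T^*(M)\otimes\bS[\![\psi]\!]$. By Proposition \ref{Rpoly} we can solve $\bR(-\psi)a_i=b_i\psi^{l_i}$.
\end{proof}

\subsection{End of the proof}
We evaluate $\Theta_g(\varphi_1^{\otimes n},\bW)$. By Lemma \ref{X}(1), the virtual dimension in each contributing class equals the number of markings. Ancestor correlators do not depend on $\tau_0$. All remaining insertions have degree at least one, counting $\psi$, so only their parts of degree exactly one contribute. These are $\tau_1$ for $\tau$, and $(1-c_0)\psi$ for $\mathsf T$. The divisor and dilaton equations give
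\beq\label{value}
\Theta_g(\varphi_1^{\otimes n},\bW)=\frac{(I_0I_{1,1})^n}{c_0^{2g-2+k+n}}\Big(\mathrm{cl}+\sum_{\beta\in\sB}N_{g,\beta}(H\cdot\beta)^n\prod_{j=1}^k(W_j\cdot\beta)\,q^{H\cdot\beta}e^{\tau_1\cdot\beta}\Big),
\eeq
where $\mathrm{cl}$ is the contribution of $\beta=0$.

By Proposition \ref{Rpoly}, the right side has no positive power of $r$. Its coefficient of $r^0$ is a power series in $q$ and $q_2$. At $q_2=0$ this series is obtained by setting $c_0=I_0$ and $\tau_1=(I_1/I_0)H$, so it equals $P_{g,n}(\bW)$. The left side lies in $\bS$ by Proposition \ref{Theta}. Therefore $P_{g,n}(\bW)\in\sS$, and
\beq\label{modm}
\Theta_g(\varphi_1^{\otimes n},\bW)\in P_{g,n}(\bW)+\fm .
\eeq
This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

Fix $g$ and $\bW$ with $w=2g-2+k>0$, and write $P_n=P_{g,n}(\bW)$. We will prove the anomaly equation
\beq\label{anom}
\partial P_2=2(w+1)P_1 .
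\eeq
Extend $\partial$ coefficientwise to $\sS(\!(q_2)\!)(\!(r^{-1})\!)$, and then to an algebraic closure $\KK$ of its fraction field. It kills $q_1,q_2,r$ and $Y$. By Lemma \ref{poly} it kills the GW classes of $M$.

\subsection{Completing the $R$-matrix}
We cannot apply $\partial$ to all of $R$, so we first replace its unknown part. Choose a basis of $V$ consisting of the $\varphi_i$, the $W_\alpha$, the $HW_\alpha$, and a rational basis of their orthogonal complement. Here we have fixed lifts of the $W_\alpha$ to $H^2(X)$. Let $V_\KK$ be the $\KK$-span of this basis, on which $\partial$ acts through the coordinates. The Gram matrix is killed by $\partial$.

\begin{lemma}\label{complete}
There is a symplectic isomorphism $R'(z)$ from $V_\KK$ to $H_T^*(M)\otimes\KK$, given by a power series in $z$, which agrees with $R$ on $\sI$. Let $\Omega'$ be the result of applying the graph sum of $R'^{-1}$, without translation, to the GW classes of $M$. Then the correlators of $\Omega'$ with first insertion $\gamma\in\sI$ are $\Theta_g(\gamma,-)$.
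\end{lemma}

\begin{proof}
By Proposition \ref{Rpoly}, $R(0)|_\sI$ is an injective isometry defined over $\KK$. It extends to $V_\KK$ by Witt's theorem. Suppose a symplectic $R'$ satisfies $R'^{-1}R\gamma=\gamma+z^m\xi\gamma+O(z^{m+1})$ on $\sI$. Then $(\xi\gamma,\gamma')+(-1)^m(\gamma,\xi\gamma')=0$ for $\gamma,\gamma'\in\sI$. Extend $\xi$ to an operator on $V_\KK$ with the same symmetry, and replace $R'$ by $R'e^{z^m\xi}$. Iterating gives the required $R'$.

Graph sums define a group action \cite[\S2]{PPZ}, so $R'$ carries $\Omega'$ back to the theory of $M$. Hence the first formula of Lemma \ref{star} holds for $R'$ and $\Omega'$. Since $R'$ is invertible, this formula determines the correlators $\Omega'_g(\gamma,-)$ by induction on $\dim\overline{\mathcal M}_{g,m+1}$. The forms $\Theta_g(\gamma,-)$ solve the same equations, because they factor through $\sH$, and for such forms the equations involve only $R'|_\sI=R|_\sI$.
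\end{proof}

Put $\zeta=R'^{-1}\partial R'$. Then $\zeta^*(-z)=-\zeta(z)$.

\begin{lemma}\label{zeta}
We have $\zeta\varphi_3=z\varphi_2+\sigma^H\varphi_3$. The vectors $\zeta\varphi_2$ and $\zeta(HW_\alpha)$ lie in $\fm\varphi_2$ and do not depend on $z$. In $\sH/\langle\varphi_2\rangle$ we have
$$
\zeta W_\alpha=0,\qquad \zeta\varphi_1\in z\varphi_0+\fm\varphi_1+\fm\otimes\sW .
$$
\end{lemma}

\begin{proof}
Use superscripts $0,H,\alpha$ for the coordinates along $\varphi_0,\varphi_1,W_\alpha$. The derivation $\partial$ kills $\OO$. So Proposition \ref{key}, \eqref{sij} and Lemma \ref{der} give $\partial\Phi^0=z\Phi^H$ and $\partial\Phi^H=\partial\Phi^\alpha=0$. By \eqref{UR},
$$
\Phi^0=e^{\tau_0/z}\bR^0,\qquad \Phi^\bullet=e^{\tau_0/z}\big(\bR^\bullet+z^{-1}\sigma^\bullet\bR^0\big)\quad(\bullet=H,\alpha).
$$
Differentiate these, and separate negative from nonnegative powers of $z$ after removing the exponential. We find $\partial\tau_0=0$ and
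$$
\partial\bR^0=z\bR^H+\sigma^H\bR^0,\qquad \partial\bR^\bullet=-\sigma^\bullet\bR^H .
$$
By \eqref{rowcol}, this gives the first two assertions. The last follows by pairing with $\varphi_3,\varphi_2,HW_\alpha$ and using $\zeta^*(-z)=-\zeta(z)$.
\end{proof}

\subsection{The anomaly equation}
Since $\partial$ kills the theory of $M$, the derivative $\partial\Omega'$ is the infinitesimal action of $-\zeta$ on $\Omega'$. It consists of leg terms, in which $\zeta(\psi)$ is applied to one insertion, and of graphs with one edge, which carries
$$
-\sum_\nu e_\nu\otimes\frac{\zeta(\psi')e^\nu-\zeta(-\psi)e^\nu}{\psi+\psi'} .
$$
We apply this to the insertions $(\varphi_1,\varphi_1,\bW)$.

We claim that the graphs with one edge contribute zero. Let $e_\nu$ be on the vertex carrying the first leg. By Lemma \ref{complete} we may let $e_\nu$ run through the frame of $\sH$. By Lemma \ref{zeta}, the terms with $e_\nu=\varphi_1$ or $W_\alpha$ vanish, and for $e_\nu=\varphi_0$ the other half-edge carries a multiple of $\varphi_2$. So in each remaining term some half-edge carries $\varphi_2$. Its vertex is evaluated by $\Theta$, and by stability it has positive genus or at least two legs. All legs are divisor classes, so the term vanishes by Lemma \ref{X}(3).

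For the same reason, the $\varphi_2$-components in the leg terms contribute zero. Here we use that $g>0$ or $k\ge3$. By Lemma \ref{zeta} and \eqref{modm}, we are left with
$$
\partial\,\Theta_g(\varphi_1,\varphi_1,\bW)\in2\,\Theta_g(\varphi_1,\psi\varphi_0,\bW)+\fm .
$$
The dilaton equation gives
$$\Theta_g(\varphi_1,\psi\varphi_0,\bW)=(w+1)\frac{I_0}{c_0}\,\Theta_g(\varphi_1,\bW).$$
Taking the coefficient of $r^0q_2^0$, which commutes with $\partial$, we obtain \eqref{anom}.

By definition $P_2=(D+wB_1-A_1)P_1$. So Lemma \ref{der} gives
$$
\partial P_2=(D+wB_1)\partial P_1+(w+2)P_1 .
$$
Comparing with \eqref{anom}, we get $(D+wB_1)\partial P_1=wP_1$. That is,
$$D\big(I_0^w\,\partial P_1\big)=wI_0^wP_1=w\,DF_g(qe^{I_1/I_0};\bW).$$
Integrating proves Theorem \ref{thm2}. \qed

\section{Proof of the key property}\label{seckey}

\subsection{The cohomology of $M$}
Let $\iota_i:E_i\to M$ be the inclusion, and let $h=-E|_{E_i}$. The quadric $E_i$ has the equation $F_2(x)=\sum u_jv_j$, where $F_2$ is the quadratic part of $F$ at the node. Let $\ell,\ell'$ be lines from the two rulings of $S_i=(F_2=0)$. Let $\kappa_i$ be the difference of the classes of the linear subspaces $(u=0,\,x\in\ell)$ and $(u=0,\,x\in\ell')$ of $E_i$; it has degree $5$. Then $H_T^*(E_i)$ has the $\QQ[\lambda]$-basis $1,h,\dots,h^{10},\kappa_i$. Restricting to the fixed loci, we find
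\beq\label{rel}
h\kappa_i=0,\qquad h^3(h^2-\lambda^2)^4=0,\qquad\kappa_i|_{S_i}=\lambda^4(\ell-\ell').
\eeq
Since $\iota_i^*\iota_{i*}h^j=-h^{j+1}$, there is a decomposition of graded $\QQ[\lambda]$-modules
$$H^{\ev}_T(M)=\sA\oplus\sE .$$
Here $\sE$ is spanned by the $\iota_{i*}h^j$ with $j\le9$, and $\sA$ consists of the classes whose restriction to each $E_i$ lies in the span of $1$ and $\kappa_i$.

Let $\sK\subset\sA$ consist of the classes that restrict to zero on $E$. Then $\QQ[\lambda]+\sK=H_T^{\ev}(M_0)$. A class $a$ in this ring has a specialization $a_t\in H_T^{\ev}(M_t)$, and specialization preserves the pairing. In particular, $a_t=0$ if $a$ is orthogonal to all classes from $\TT$.

\begin{lemma}\label{lift}
There are classes $\tW_\alpha$ of degree $5$, with $\tW_\alpha|_{E_i}\in\QQ\kappa_i$, which push forward to zero on $\TT$ and whose restriction to $X$ equals $\lambda^4W_\alpha$ in $\sH$. For $\lambda=1$, the space $\sA$ is spanned by $1$, $\sK$ and the $\tW_\alpha$.
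\end{lemma}

\begin{proof}
The subvariety $(u=F=0)$ of $M_0$ is a $\PP^4$-bundle over $X_0$. Restrict this bundle to a Weil divisor representing $W_\alpha$, take the strict transform in $M$, and let $\tW_\alpha$ be the $\sA$-component of its class. Away from the nodes it restricts on $X$ to $(H+\lambda)^4W_\alpha$, which is $\lambda^4W_\alpha$ in $\sH$. The pushforward to $\TT$ vanishes, because $W_\alpha$ has degree zero in $\PP^4$ and the $\sE$-component is contracted.

For $a\in\sA$, the coefficient of $1$ in $a|_{E_i}$ is the restriction of $a$ to a point of $X$. So it is independent of $i$, and it vanishes for $\tW_\alpha$. Now subtract multiples of $1$ and the $\tW_\alpha$ from $a$, so that its image in $\sH$ has no component along $1$ or $\sW$. Then the $H^2(X)$-component of $a|_X$ is a combination of $H$ and the $S_i$, so it restricts on $S_i$ to a multiple of $\ell+\ell'$. By \eqref{rel}, the coefficient of $\kappa_i$ vanishes. Thus $a\in\sK$.
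\end{proof}

\subsection{Degeneration}
We write $\langle-\rangle_{d,e}$ for the genus zero descendant invariants of $M$, summed over classes with given $d=(d_1,d_2)$ and $e$.

\begin{lemma}\label{deg}
Let $a\in\sK$ and $b\in H_T^{\ev}(M)$. The invariant $\langle a\psi^l,b\rangle_{d,e}$
\begin{enumerate}
\item vanishes if $e<0$;
\item vanishes if $e=0$ and $b=\iota_{i*}h^j$ with $j\le8$;
\item equals $\langle a_t\psi^l,b_t\rangle^{M_t}_d$ if $e=0$ and $b\in H^{\ev}_T(M_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Degenerate $M$ equivariantly to the normal cone of $E$, and apply \cite{Li}. The new components are $\PP^1$-bundles over the $E_i$, and $E$ degenerates to their zero sections. We extend $a$ by zero. We extend $b\in\sA$ by the pullback of $b|_E$, and we place $b=\iota_{i*}h^j$ on the zero section. Up to powers of $\lambda$, the insertion on the bundle then has degree $\alpha\le5$, respectively $\alpha=j+1\le10$.

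The first marking lies on $M$, so each connected piece of the curve in a bundle has a contact partition $\mu\ne\emptyset$. Suppose such a piece has degree $e'$ against the zero section and carries $m\le1$ markings, where $\alpha=0$ if $m=0$. Its virtual dimension is
$$8+10|\mu|-9e'+\ell(\mu)+m.$$
After the insertion, its pushforward to $E_i^{\ell(\mu)}$ vanishes if the dimension exceeds $10\ell(\mu)$. This also holds equivariantly, as $E_i$ is proper. A nonzero term therefore has
$$9e'\ge9+m-\alpha .$$
So $e'\ge0$ always, and $e'\ge1$ unless $\alpha=10$. Since $e$ is the sum of the $e'$, this proves (1) and (2). It also shows that the invariant in (3) is the relative invariant of $(M,E)$ with empty contact.

After a double base change, $M_t$ degenerates to the union of $M$ and $11$-dimensional quadrics, glued along the $E_i$. A piece in such a quadric has virtual dimension $8+10|\mu|+\ell(\mu)+m>10\ell(\mu)$, and its insertion is a constant. So the invariant of $M_t$ equals the same relative invariant.
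\end{proof}

\subsection{The leading coefficient}
A class $\gamma\in\sI$ is pushed forward from a hyperplane section missing the nodes. So its pushforward $\gamma_M$ to $M$ lies in $\sK$, and
$$\int_X\gamma\cup\rho(a)=(\gamma_M,L^Ma).$$
The hyperplane section deforms with the quintic. So $\gamma_M$ specializes to the pushforward of $H^l$ from $Q$ if $\gamma=H^l$, and to zero if $\gamma\in H\sW$. Lemma \ref{deg} now gives
\beq\label{init}
\begin{aligned}
&\rho(a)_e=0\ \text{ for } e<0,\qquad \rho(\iota_{i*}h^j)_0=0\ \text{ for } j\le8,\\
&\rho(a)_0=L^{M_t}a_t|_Q \bmod H^3\ \text{ for } a\in H_T^{\ev}(M_0).
\end{aligned}
\eeq

\begin{lemma}\label{rhoW}
We have $\rho(\tW_\alpha)_0=W_\alpha$.
\end{lemma}

\begin{proof}
Let $p=H$ or $H'$. Since $p\star\tW_\alpha$ has degree $6$,
$$
p\star\tW_\alpha=p\,\tW_\alpha+q_1w_1+q_2w_2+O(r^{-1})
$$
with classes $w_1,w_2$ of degree $2$. The class $p\tW_\alpha$ lies in $\sK$, and its specialization is zero by Lemma \ref{lift}.

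We claim that $w_1$ and $w_2$ are orthogonal to the basis $H^iH'^j$, $i\le8$, $j\le4$, of $H^*_T(\TT)$. By degree we may assume $i+j\ge9$. Then this monomial is divisible by both $H$ and $H'$. For $d=(1,0)$ or $(0,1)$, write it as $p'b$, where $p'\in\{H,H'\}$ has degree zero on $d$. The nef bundle $p'$ is trivial on genus zero curves of this class, so $\ev_1^*p'=\ev_2^*p'$. Hence, by Lemma \ref{deg}(3),
$$\langle\tW_\alpha,p'b\rangle_{d,0}=\langle p'\tW_\alpha,b\rangle_{d,0}=0,$$
which proves the claim.

The $\sE$-components of $w_1,w_2$ involve only $\iota_{i*}h^j$ with $j\le1$, and these are also orthogonal to $H_T^*(\TT)$. So the $\sA$-components, which lie in $H_T^{\ev}(M_0)$ by degree, specialize to zero. By \eqref{QDE} and \eqref{init} we get $(p+z\partial_p)\rho(\tW_\alpha)_0=0$ for both choices of $p$. Thus all terms of $\rho(\tW_\alpha)_0$ with $d\neq0$ vanish. The constant term is $W_\alpha$ by Lemma \ref{lift}.
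\end{proof}

\subsection{Applying the QDE in $r$}
It remains to show that $\rho(a)_e\in\sM$ for all $e$. Since $E$ acts by zero on $\sH$, equation \eqref{QDE} gives
\beq\label{rODE}
zr\frac{\partial}{\partial r}\rho(a)=\rho(-E\star a).
\eeq
By Lemma \ref{poly}, each coefficient of $E\star$ in $r$ is polynomial in $q_1,q_2$, and $\sM$ is stable under multiplication by such polynomials.

We compute the terms of $-E\star$ with nonnegative powers of $r$. Curve classes with $e=0$ do not contribute, by the divisor equation. By Lemma \ref{deg}(1) and by degree,
\beq\label{EA}
E\star\sK=O(r^{-1}),\qquad E\star1=E,\qquad E\star\tW_\alpha=E\tW_\alpha+O(r^{-1}).
\eeq
Here $E\tW_\alpha\in\sK$ by \eqref{rel}.

Fix a node and drop the index $i$. For $j\le9$, the class $E\star\iota_*h^j$ has degree at most $11$. So a term with a positive power of $r$ comes from lines in $E$, and it is $r$ times a pushforward from $E$. This requires $j\ge8$. On the quadric, $h^9$ is twice a line and $h^{10}$ is twice a point. One line passes through a general point and meets a general line, so $\langle\iota_*h^8,\iota_*h^9\rangle_{0,-1}=4$. Also $(\iota_*h^j,\iota_*h^{9-j})=-2$. Therefore, up to $O(r^{-1})$,
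\beq\label{EE}
\begin{aligned}
-E\star\iota_*h^j&=\iota_*h^{j+1}\qquad(j\le7),\\
-E\star\iota_*h^8&=\iota_*h^9-2r\,\iota_*1,\\
-E\star\iota_*h^9&=\iota_*h^{10}-2r\,\iota_*h+c'r\,\iota_*1,
\end{aligned}
\eeq
for some $c'\in\QQ$. By \eqref{rel}, $\iota_*h^{10}$ is a combination of a class in $\sK$ and of $\iota_*h^j$ with $j\le8$.

We need one more observation. The coefficient of $r^{-1}$ in $E\star\iota_*1$ has no component along any $\iota_{i*}h^9$. Indeed, such a term would have $d\ne0$, so its degree would be at least $4-9+10>2$.

Write $y_{j,e}=\rho(\iota_*h^j)_e$. We prove the following by induction on $e\ge0$:
\begin{quote}
$(\ast_e)$\quad $\sM$ contains $\rho(a)_{e'}$ for all $a$ and all $e'<e$, as well as $\rho(a)_e$ for $a\in\sA$, and $y_{j,e}$ for $j\le8$ at every node.
\end{quote}
The case $e=0$ follows from \eqref{init} and Lemmas \ref{mirror}, \ref{lift} and \ref{rhoW}.

Assume $(\ast_e)$. In \eqref{rODE}, take the coefficient of $r^{-e-1}$ for $a=\iota_*1$, and the coefficient of $r^{-e}$ for $a=\iota_*h^8$ and $a=\iota_*h^9$. By \eqref{EE} and the observation above, we obtain modulo $\sM$
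$$
y_{1,e+1}\equiv-(e+1)z\,y_{0,e+1},\qquad y_{9,e}\equiv2y_{0,e+1},\qquad -ez\,y_{9,e}\equiv-2y_{1,e+1}+c'y_{0,e+1}.
$$
Hence
$$\big((4e+2)z+c'\big)\,y_{0,e+1}\in\sM .$$
The factor is invertible in $\QQ(\!(z)\!)\subset\OO$. So $y_{0,e+1}$ and $y_{9,e}$ lie in $\sM$ at every node, and all $\rho(a)_e$ lie in $\sM$.

Now take the coefficient of $r^{-e-1}$ in \eqref{rODE}. For $a=\iota_*h^j$ with $j=0,\dots,7$, it gives successively $y_{j+1,e+1}\in\sM$. By \eqref{EA}, it then gives $\rho(a)_{e+1}\in\sM$, first for $a\in\sK$ and afterwards for $a=1$ and $a=\tW_\alpha$. These classes span $\sA$, so $(\ast_{e+1})$ holds. This proves Proposition \ref{key}. \qed

\appendix
\section{The QDE of the smooth quintic}

Let $L^Q$ denote $L^Q_\tau$ at $\tau=(I_1/I_0)H$, with Novikov variable $q$. The mirror theorem \cite{Giv1} gives $I=L^Q\varphi_0$ and $\langle H,H,H\rangle=5Y/(I_0^2I_{1,1}^3)$. So $I_{1,1}H\star\varphi_i=\varphi_{i+1}$, and the QDE gives
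\beq\label{sij}
\nabla^jI=L^Q\sum_iz^{-i}s_{ij}\,\varphi_i,\qquad s_{i0}=\delta_{i0},\qquad s_{i,j+1}=(D+C_i)s_{ij}+s_{i-1,j}.
\eeq
Here $C_i$ is defined by $D\varphi_i=C_i\varphi_i$. Explicitly,
$$C_0=B_1,\quad C_1=A_1+B_1,\quad C_2=Y-1-C_1,\quad C_3=Y-1-C_0.$$
Thus all $s_{ij}$ lie in $\sS$. The Picard--Fuchs equation
\beq\label{PF}
\nabla^4I=5q(5\nabla+1)(5\nabla+2)(5\nabla+3)(5\nabla+4)I
\eeq
shows that every $\nabla^jI$ is a $\QQ[Y]$-linear combination of those with $j\le3$.

We have $s_{0j}=B_j$, $s_{11}=1$, $s_{12}=A_1+2B_1$ and $s_{13}=A_2+3A_1B_1+3B_2$. The Yamaguchi--Yau relation (see \cite{YY} and \cite[\S1]{CGL2}) is
$$
A_2=2B_1^2-2A_1B_1-4B_2+(Y-1)\big(A_1+2B_1+\tfrac25\big).
$$
It can be rewritten as
\beq\label{s13}
s_{13}=B_1s_{12}-B_2+(Y-1)\big(s_{12}+\tfrac25\big).
\eeq

The series $A_1,B_1,B_2,B_3,Y$ are algebraically independent by \cite[Theorem 2]{Mov}. We use this only for Theorem \ref{thm2}. It allows us to define the following derivation, which is one of the vector fields of \cite{YY}.

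\begin{lemma}\label{der}
Let $\partial$ be the derivation of $\sS$ with $\partial Y=0$, $\partial A_1=-2$ and $\partial B_j=s_{1j}$ for $j=1,2,3$. Then for all $j\ge0$,
$$
\partial s_{0j}=s_{1j},\qquad\partial s_{1j}=0,\qquad\text{and}\qquad\partial D=(D+A_1)\partial .
$$
\end{lemma}

\begin{proof}
For $j\le3$ the first two identities follow from the definition and \eqref{s13}. For $j\ge4$ they follow from \eqref{PF}. By \eqref{sij},
$$
\partial Ds_{0j}=s_{1,j+1}-s_{0j}-B_1s_{1j}=(D+A_1)s_{1j},\qquad \partial Ds_{1j}=s_{1j}-s_{1j}=0 .
$$
So the derivations $[\partial,D]$ and $A_1\partial$ agree on the $s_{0j}$ and $s_{1j}$. Both kill $Y$, and these elements generate $\sS$.
\end{proof}

\end{document}
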